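\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb, hyperref}

\title[The Macdonald correspondence at higher level]{The Macdonald Correspondence for General Linear Groups over Discrete Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11S37, 20G25}
\keywords{General linear groups; local rings; Weil--Deligne representations; root numbers}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorema}{Theorem~A}
\newtheorem*{theoremb}{Theorem~B}
\newtheorem*{theoremc}{Theorem~C}
\newtheorem*{theoremd}{Theorem~D}
\newtheorem*{theoreme}{Theorem~E}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbf{C}}
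\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oh}{\mathfrak{o}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\p}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
Let $\Oh_k$ be the quotient of length $k\geq 2$ of the ring of integers of a non-Archimedean local field $F$.
We attach to every irreducible representation $\rho$ of $\GL_n(\Oh_k)$ an equivalence class of $n$-dimensional representations of the Weil group of $F$, the equivalence being defined by root numbers of twists.
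This class contains the parameter of every irreducible representation of $\GL_n(F)$ in which $\rho$ occurs.
The resulting map preserves $\eps$-factors and is bijective on regular representations.
We describe its fibres by induction functors, and in terms of the centre of a Hecke algebra.
Taking monodromy into account, we obtain a canonical injection from equivalence classes of Weil--Deligne representations to irreducible representations of $\GL_n(\Oh_k)$.
This extends Macdonald's correspondence to higher level, as proposed by Aubert, Onn, Prasad and Stasinski.
There is no restriction on $n$ or $F$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1980 Macdonald \cite{Ma} recast Green's classification \cite{Gr} of the irreducible representations of $\GL_n(\Fq)$ as a Langlands correspondence.
He matched them with the inertial classes of $n$-dimensional tame Weil--Deligne representations of a local field with residue field $\Fq$, in such a way that Gauss sums become $\eps$-factors.
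The relation between his bijection and the local Langlands correspondence is explained in \cite{SZ}.

Let $F$ be a non-Archimedean local field, $\Oh$ its ring of integers, $\pp=\p\Oh$ the maximal ideal and $\Fq$ the residue field.
Fix $k\geq 2$, and put $\Oh_k=\Oh/\pp^k$ and $G_n=\GL_n(\Oh_k)$.
Thus $G_n=K/K_k$, where $K=\GL_n(\Oh)$ and $K_k=1+\p^kM_n(\Oh)$.
An irreducible representation $\rho$ of $G_n$ determines a similarity class $\Omega(\rho)\subset M_n(\Fq)$ (Section~\ref{sec:finite}).
We call the partition of $n$ formed by the degrees of its invariant factors the \emph{type} of $\rho$.
The representations of type $(n)$ are called \emph{regular}; they are constructed in \cite{Hi2,SS}.

Aubert, Onn, Prasad and Stasinski \cite{AOPS} extended Macdonald's functional equation to $G_n$.
Let $\psi$ be a character of $F$ which is trivial on $\pp^k$ but not on $\pp^{k-1}$.
The constant in their equation is the scalar
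\[
\eps(\rho,\psi)=q^{-n^2k/2}\sum_{g\in G_n}\psi(\tr g)\rho(g\inv).
\]
They raised the problem of relating the representations of $G_n$ to suitable equivalence classes of Weil--Deligne representations \cite[Section~7]{AOPS}.
The theory of types (see \cite{Pa}) attaches parameters to those special representations of $K$ which single out a Bernstein component of $\GL_n(F)$.
A general $\rho$ occurs in many components, and one has to find out what their parameters have in common.
We show that the answer is given by root numbers of twists.

Let $W_F$ be the Weil group, and $I^r$ its ramification subgroups in the upper numbering.
Let $\Phi_n$ be the set of classes of $n$-dimensional semisimple smooth representations of $W_F$ of depth at most $k-1$, that is, trivial on $I^r$ for all $r>k-1$.
For $\sigma\in\Phi_n$ put
\[
\eps(\sigma)=\begin{cases}\eps(\frac12,\sigma,\psi)&\text{if $I^{k-1}$ fixes no non-zero vector of $\sigma$,}\\ 0&\text{otherwise.}\end{cases}
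\]

\begin{defn*}
For $\sigma,\sigma'\in\Phi_n$, write $\sigma\equiv\sigma'$ if $\eps(\sigma\otimes\tau)=\eps(\sigma'\otimes\tau)$ for all $m$ and all $\tau\in\Phi_m$.
\end{defn*}

For an irreducible smooth representation $\pi$ of $\GL_n(F)$, let $\sigma_\pi$ be the representation of $W_F$ underlying its Langlands parameter.
It lies in $\Phi_n$ exactly when $\pi^{K_k}\neq0$.
Our main result is proved in Section~\ref{sec:correspondence}.

\begin{theorema}
There is a unique map $\cL\colon\Irr(G_n)\to\Phi_n/{\equiv}$ such that $\sigma_\pi\in\cL(\rho)$ whenever $\rho$ occurs in $\pi^{K_k}$.
It satisfies $\eps(\rho,\psi)=\eps(\cL(\rho))$, and it restricts to a bijection from the regular representations of $G_n$ onto $\Phi_n/{\equiv}$.
The number of equivalence classes is $q^{nk}-q^{nk-1}$.
\end{theorema}

Thus any one constituent of $\pi^{K_k}$ determines all the numbers $\eps(\sigma_\pi\otimes\tau)$.
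Theorem~\ref{thm:criterion} shows that no finer relation than $\equiv$ admits a map $\cL$ of this kind.

The monodromy operator is detected by a particular constituent.
Let $\Sigma=(\sigma,N)$ be a Weil--Deligne representation with $\sigma\in\Phi_n$.
Let $\mu(\Sigma)$ be the partition whose $j$th part is $\dim\ker N^j-\dim\ker N^{j-1}$.
Let $Z(\Sigma)$ be the irreducible representation of $\GL_n(F)$ which Zelevinsky \cite{Ze} attaches to the multisegment of $\Sigma$; it is the Zelevinsky dual of the representation with parameter $\Sigma$.
Write $\Sigma\equiv\Sigma'$ if, for every $j\geq0$, the images of $N^j$ and $N'^j$ have the same dimension and are equivalent under $\equiv$.
In Section~\ref{sec:monodromy} we prove

\begin{theoremb}
The representation $Z(\Sigma)^{K_k}$ has exactly one irreducible constituent $\cM(\Sigma)$ of type $\mu(\Sigma)$, and it occurs with multiplicity one.
We have $\cM(\Sigma)\cong\cM(\Sigma')$ if and only if $\Sigma\equiv\Sigma'$.
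Moreover $\sigma\in\cL(\cM(\Sigma))$.
\end{theoremb}

Unlike Macdonald's map, $\cM$ is not surjective when $n\geq2$: the only representations of type $(1^n)$ in its image are characters.
The remaining representations are organized by the fibres of $\cL$, which play the part of Lusztig series.
These fibres can be described within $G_n$.
Let $n=a+b$ with $a,b\geq1$.
Consider the group of block matrices $\mat{x}{y}{\p z}{w}$ in $K$, and let $H_{a,b}$ be the quotient in which $x,w$ are taken modulo $\pp^k$ and $y,z$ modulo $\pp^{k-1}$.
It is a quotient of a subgroup of $G_n$ in two ways, through $\mat{x}{y}{\p z}{w}$ and through $\mat{x}{\p y}{z}{w}$.
Inflation followed by induction gives two functors $i^+$ and $i^-$ from representations of $H_{a,b}$ to representations of $G_n$.
We also use the geometric (that is, parabolic) induction $\rho_1\times\rho_2$ and the two infinitesimal induction functors of \cite[Section~3]{AOPS}.
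The latter start from the automorphism group $G_\lambda$ of an $\Oh$-module of type $\lambda\leq k^n$, realized as a submodule or as a quotient of $\Oh_k^n$.
The next three theorems are proved in Section~\ref{sec:fibres}.

\begin{theoremc}\quad
\begin{enumerate}
\item Every constituent of $\rho_1\times\rho_2$ is mapped by $\cL$ to $\cL(\rho_1)\oplus\cL(\rho_2)$.
\item For $\xi\in\Irr(G_\lambda)$, the constituents of the two representations infinitesimally induced from $\xi$ all lie in one fibre of $\cL$.
\item The fibres of $\cL$ form the finest partition of $\Irr(G_n)$ such that, for all $a+b=n$ and $\xi\in\Irr(H_{a,b})$, the constituents of $i^+(\xi)\oplus i^-(\xi)$ lie in one part.
\end{enumerate}
\end{theoremc}

By (2), the representations of all the groups $G_\lambda$ acquire parameters as well.
By (3), the fibres depend only on the ring $\Oh_k$.
Now let $\cH$ be the Hecke algebra of $\GL_n(F)$ with respect to $K_k$, which contains $\C[G_n]$ as the subalgebra of functions supported on $K$.

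\begin{theoremd}
The central elements of $\cH$ which are supported on $K$ form an algebra of dimension $q^{nk}-q^{nk-1}$.
Its primitive idempotents are the central idempotents of $\C[G_n]$ attached to the fibres of $\cL$.
\end{theoremd}

Finally, recall that $\rho$ is \emph{cuspidal} in the sense of \cite{AOPS} if none of its twists by characters of the determinant occurs in a representation induced, geometrically or infinitesimally, from smaller groups.

\begin{theoreme}
A regular representation $\rho$ is cuspidal if and only if every $\sigma\in\cL(\rho)$ is irreducible and has no twist by a character whose depth is less than $k-1$.
\end{theoreme}

The proof of Theorem~A rests on two positivity arguments.
The first shows that the property of sharing a representation of $G_n$ survives unramified base change.
It follows that two representations with this property have the same root numbers for twists induced from characters of unramified extensions.
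The second shows that, when $q$ is large, these twists are numerous enough to separate the regular representations.

\begin{remark*}
Several ingredients come from earlier work.
The comparison of Gauss sums with local constants (Proposition~\ref{prop:gauss}) is that of Macdonald \cite{Ma} and Bushnell--Fr\"ohlich \cite{BF}.
For the analogue of Proposition~\ref{prop:RS} over a finite field see \cite{YZ}.
Proposition~\ref{prop:shintani} is proved by Kottwitz's argument for unit elements \cite{Ko}, combined with Shintani's norm map \cite{Sh}.
The approximation of Whittaker functionals by compact subgroups goes back to Rodier \cite{Ro} and M\oe glin--Waldspurger \cite{MW}, and the subgroups in Proposition~\ref{prop:whittaker} appear in Raskin's work \cite{Ra}.
The multiplicity one theorem for regular representations, which is reproved along the way, is due to Patel and Singla \cite{PS}.
Hill \cite{Hi1} partitioned $\Irr(G_n)$ by the characteristic polynomial of $\Omega(\rho)$; see also \cite{CMO,Ch}.
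That partition has $q^n$ parts and involves only the last congruence subgroup.
Central elements defined by depth, or by a single step of the congruence filtration, are constructed in \cite{BKV,BC}.
\end{remark*}

\section{Notations and preliminaries}

\subsection{The finite groups}
\label{sec:finite}
Let $A$ be the kernel of $G_n\to\GL_n(\Oh_{k-1})$.
Its characters are
\[
\psi_\beta(1+\p^{k-1}x)=\psi(\p^{k-1}\tr\beta x),\qquad\beta\in M_n(\Fq).
\]
Those which occur in $\rho\in\Irr(G_n)$ form one similarity class $\Omega(\rho)$, and have equal multiplicities.
Let $f_\rho$ be the characteristic polynomial of this class.

For $n=a+b$, let $P_{a,b}=(G_a\times G_b)U_{a,b}$ be the block upper triangular subgroup of $G_n$, and $\bar U_{a,b}$ the transpose of $U_{a,b}$.
If $\rho$ occurs in $\rho_1\times\rho_2=\Ind_{P_{a,b}}^{G_n}(\rho_1\otimes\rho_2)$, then by Frobenius reciprocity $\Omega(\rho)$ contains a block upper triangular matrix with diagonal blocks in $\Omega(\rho_1)$ and $\Omega(\rho_2)$.
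In particular $f_\rho=f_{\rho_1}f_{\rho_2}$.
We put $[n]=\prod_{i=1}^n(1-q^{-i})$, so that $|G_n|=q^{kn^2}[n]$.
For a compact group $Q$, the symbol $e_Q$ denotes averaging over $Q$.

\subsection{Parameters}
\label{sec:parameters}
Local constants are normalized with self-dual measures.
For $\sigma\in\Phi_n$,
\begin{equation}
\label{eq:limit}
\eps(\sigma)=\lim_{s\to-\infty}\gamma(s,\sigma,\psi).
\end{equation}
Indeed, both sides are multiplicative in direct sums.
If $\sigma$ is irreducible and ramified, of depth $r$, then $\gamma(s,\sigma,\psi)=\eps(\frac12,\sigma,\psi)q^{(s-1/2)n(k-1-r)}$.
If $\sigma$ is an unramified character, then $\gamma(s,\sigma,\psi)=O(q^{(k-1)s})$.
It follows that $\eps(\sigma)$ and the equivalence class of $\sigma$ do not change when the summands of $\sigma$ are twisted by unramified characters, and that $|\eps(\sigma)|\in\{0,1\}$.

For a finite unramified extension $E/F$ we use the same notation, with the same $k$ and the character $\psi_E=\psi\circ\tr_{E/F}$.
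We write $\sigma_E$ for the restriction of $\sigma$ to $W_E$.
There is a constant $\lambda_{E/F}\neq0$ such that
\begin{equation}
\label{eq:inductive}
\eps(\sigma\otimes\Ind_{W_E}^{W_F}\tau)=\lambda_{E/F}^{\,n\dim\tau}\,\eps(\sigma_E\otimes\tau).
\end{equation}

We use the local Langlands correspondence \cite{LRS,HT,He}.
It preserves $\gamma$-factors of pairs, twists and contragredients, and in characteristic zero it takes cyclic base change to restriction \cite[Lemma~VII.2.6]{HT}.
It preserves depth, so that $\pi^{K_k}\neq0$ if and only if $\sigma_\pi\in\Phi_n$ \cite[Section~4]{ABPS}.

Given $\sigma\in\Phi_n$, make its irreducible summands unitary by unramified twists, and let $\pi(\sigma)$ be parabolically induced from the corresponding supercuspidal representations.
This representation is irreducible, tempered and generic \cite{BZ}.
Put
\[
V(\sigma)=\pi(\sigma)^{K_k}.
\]
By the Iwasawa decomposition, this representation of $G_n$ is independent of the twists chosen, and $V(\sigma\oplus\sigma')=V(\sigma)\times V(\sigma')$.
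For the same reason $\pi^{K_k}$ embeds in $V(\sigma_\pi)$ whenever it is non-zero.
Every $\rho\in\Irr(G_n)$ occurs in some irreducible $\pi$, namely in any irreducible quotient of the representation compactly induced from $\rho$.
Hence it occurs in some $V(\sigma)$.

\subsection{Gauss sums}

\begin{prop}
\label{prop:gauss}
If $\rho$ occurs in $V(\sigma)$, then $\eps(\rho,\psi)=\eps(\sigma)$.
This number is zero if $\Omega(\rho)$ consists of singular matrices.
\end{prop}
\begin{proof}
The Fourier transform of the characteristic function of $K_k$ is $q^{-n^2k/2}\psi(\tr x)$ on $M_n(\Oh)$, and zero elsewhere.
Let $c$ be a $K_k$-bi-invariant matrix coefficient of $\pi(\sigma)$.
For $s\ll0$, the functional equation of Godement and Jacquet \cite[Theorem~3.3]{GJ} gives
\[
\gamma(s,\sigma,\psi)\vol(K_k)\,c(1)=q^{-n^2k/2}\int_{\GL_n(F)\cap M_n(\Oh)}\psi(\tr g)\,c(g\inv)\,|\det g|^{\frac{n+1}2-s}\,dg.
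\]
As $s\to-\infty$ only the integral over $K$ survives, and the first assertion follows from \eqref{eq:limit}.

Let $v$ be a $\psi_\beta$-eigenvector in $\rho$.
In the sum $\sum_g\psi(\tr g)\rho(g\inv)v$, replace $g$ by $yg$ and average over $y\in A$.
Only the terms in which $g$ reduces to $\beta$ remain, and there are none if $\beta$ is singular.
\end{proof}

\section{Whittaker vectors}
\label{sec:whittaker}

Let $U_n$ be the group of upper unitriangular matrices, and put $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in U_n$.
Let $X_j\subset U_n$ be the subgroup whose off-diagonal entries lie in column $j$.
For $1\leq h\leq n$ put $Y_h=X_{n-h+2}\cdots X_n$, so that $Y_1=1$ and $Y_n=U_n$.
When no ring is indicated, these groups are taken over $\Oh_k$.
For a representation $V$ of $G_n$, let $V^{[h]}$ be the subspace on which $Y_h$ acts by $\psi$.
It is a representation of $G_{n-h}$, embedded in the upper left corner.

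\subsection{Counting vectors}

\begin{lemma}
\label{lem:count}
Let $\rho\in\Irr(G_n)$ have type $(d_1,d_2,\ldots)$, and let $\beta\in\Omega(\rho)$.
Let $\kappa_h(\rho)$ be the proportion of row vectors $e\in\Fq^n$ for which $e,e\beta,\ldots,e\beta^{h-1}$ are linearly independent.
Then
\[
\dim\rho^{[h]}=\kappa_h(\rho)\,q^{-kd}\,\frac{[n-h]}{[n]}\dim\rho,\qquad\text{where } d=(h-1)(n-h)+\tbinom h2.
\]
In particular $\rho^{[h]}\neq0$ if and only if $h\leq d_1$.
If $h=d_1$, all the constituents of $\rho^{[h]}$ have type $(d_2,d_3,\ldots)$.
\end{lemma}
\begin{proof}
For $n-h+2\leq j\leq n+1$, let $V_j$ be the subspace on which $Y_h\cap A$ and $X_j,\ldots,X_n$ act by $\psi$.
For $j\leq n$, the group $X_j\cong\Oh_k^{j-1}$ acts on $V_{j+1}$ through characters which agree with $\psi$ on $X_j\cap A$.
There are $q^{(k-1)(j-1)}$ such characters.
The kernel of $G_{j-1}\to\GL_{j-1}(\Fq)$ permutes them transitively and preserves $V_{j+1}$.
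Hence $\dim V_j=q^{-(k-1)(j-1)}\dim V_{j+1}$, and $\dim\rho^{[h]}=q^{-(k-1)d}\dim V_{n+1}$.

Let $g\in\GL_n(\Fq)$ have rows $g_1,\ldots,g_n$.
The character $\psi_{g\beta g\inv}$ agrees with $\psi$ on $Y_h\cap A$ if and only if
\[
g_j\beta\in g_{j-1}+\langle g_j,\ldots,g_n\rangle\qquad\text{for } n-h+2\leq j\leq n.
\]
There are $\kappa_h(\rho)q^n$ choices for $g_n$, then $q^i$ choices for $g_{n-i}$ when $1\leq i<h$, and the other rows complete a basis arbitrarily.
Such $g$ therefore form a proportion $\kappa_h(\rho)q^{-d}[n-h]/[n]$ of $\GL_n(\Fq)$.This proportion is $\dim V_{n+1}/\dim\rho$, and the formula follows.

If $h=d_1$, then $\langle g_{n-h+1},\ldots,g_n\rangle$ is a cyclic $\Fq[\beta]$-submodule of the largest possible dimension, so it is a direct summand.
The upper left block of $g\beta g\inv$ represents the quotient, and so has type $(d_2,d_3,\ldots)$.
\end{proof}

\subsection{Comparison with Whittaker models over $F$}

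\begin{lemma}
\label{lem:injective}
For any smooth representation $\pi$ of $\GL_n(F)$, the natural map from $(\pi^{K_k})^{[h]}$ to the twisted coinvariants $\pi_{Y_h(F),\psi}$ is injective.
\end{lemma}
\begin{proof}
Let $v\in(\pi^{K_k})^{[h]}$, and let $v_j$ be its image in the twisted coinvariants of $X_j(F)\cdots X_n(F)$, with $v_{n+1}=v$.
Suppose that $v_j=0$.
Then for large $m$ the $\psi$-component of $v_{j+1}$ with respect to $X_j(\pp^{-m})$ vanishes.
The other components correspond to characters which agree with $\psi$ on $X_j(\Oh)$.
These are all conjugate to $\psi$ under $K_k\cap\GL_{j-1}(F)$, and this group fixes $v_{j+1}$.
Thus $v_{j+1}=0$, and we conclude by induction.
\end{proof}

Let $W$ be a right $K_k$-invariant Whittaker function for $\psi^{\pm1}$.
Translating by the simple root subgroups of $K_k$ shows that
\begin{equation}
\label{eq:support}
W(\diag(t_1,\ldots,t_n)g)\neq0\text{ with } g\in K\quad\Longrightarrow\quad|t_1|\leq\cdots\leq|t_n|.
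\end{equation}

\begin{prop}
\label{prop:whittaker}
If $\pi$ is irreducible and $\pi^{K_k}\neq0$, the map $(\pi^{K_k})^{[n]}\to\pi_{U_n(F),\psi}$ is bijective.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:injective} we may assume that $\pi$ is generic, so that the target is a line.
By the Iwasawa decomposition, $\pi$ has a $K_k$-invariant Whittaker function $W$ with $W(t)\neq0$ for some diagonal $t$.
By \eqref{eq:support}, conjugation by $t\inv$ takes the lower triangular part of $K_k$ into $K_k$.
Since $\psi$ is trivial on $U_n(\pp^k)$, the Iwahori decomposition of $K_k$ shows that the $K_k$-invariant function $g\mapsto\int_{K_k}W(gxt)\,dx$ is non-zero at $1$.
Averaging it over $U_n(\Oh)$ against $\psi\inv$ gives the required vector.
\end{proof}

It follows from Lemma~\ref{lem:count} and Proposition~\ref{prop:whittaker} that $V(\sigma)$ has a unique regular constituent, which occurs once.
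We denote it by $r(\sigma)$.
Every regular $\rho$ is of this form, so $\dim\rho^{[n]}=1$ and
\begin{equation}
\label{eq:dimension}
\dim\rho=q^{k\binom n2}[n]/\kappa_n(\rho).
\end{equation}
Here $\kappa_n(\rho)$ is the proportion of units in $\Fq[X]/(f_\rho)$.
The representation $\Ind_{U_n}^{G_n}\psi$ is the sum of the regular representations, each taken once.
Hence $w(\rho)=\dim\rho/[G_n:U_n]$ defines a probability measure on the set of regular representations.

\begin{lemma}
\label{lem:uniform}
With respect to $w$, the polynomial $f_\rho$ is uniformly distributed among the monic polynomials of degree $n$ over $\Fq$.
There are $q^{nk}-q^{nk-1}$ regular representations.
\end{lemma}
\begin{proof}
The restriction of $\Ind_{U_n}^{G_n}\psi$ to $A$ is a sum of conjugates of $\bigoplus\psi_\beta$, where $\beta$ runs over the matrices with ones on the subdiagonal and zeros below it.
When the first $n-1$ columns of such a matrix are fixed, the map from the last column to the characteristic polynomial is a bijection.
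This proves the first assertion.

By \eqref{eq:dimension}, the number of regular $\rho$ with $f_\rho=f$ is therefore $q^{n(k-2)}|(\Fq[X]/(f))^\times|$.
The sum of $|(\Fq[X]/(f))^\times|$ over the monic $f$ of degree $n$ is $q^{2n}-q^{2n-1}$.
\end{proof}

\subsection{Gamma factors of pairs}
For a regular $\rho$, let $B^\pm_\rho(g)=\langle\rho(g)v,v\rangle$, where $v$ is a unit vector on which $U_n$ acts by $\psi^{\pm1}$.
Let $\omega_\rho$ be the central character of $\rho$.
For $g\in\GL_n$ put $\iota(g)=\mat01g0\in\GL_{n+1}$.
For regular representations $\rho$ of $G_n$ and $\xi$ of $G_{n+1}$, define
\[
\gamma(\rho,\xi)=\omega_\rho(-1)^n\sum_{g\in U_n\backslash G_n}B^+_\xi(\iota(g))B^-_\rho(g).
\]

\begin{prop}
\label{prop:RS}\quad
\begin{enumerate}
\item For $\sigma\in\Phi_n$ and $\tau\in\Phi_{n+1}$ we have $\eps(\sigma\otimes\tau)=\gamma(r(\sigma),r(\tau))$.
\item The sum $\sum_\xi w(\xi)\gamma(\rho,\xi)\overline{\gamma(\rho',\xi)}$ is non-zero if and only if $\rho\cong\rho'$.
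\end{enumerate}
\end{prop}
\begin{proof}
(1) Proposition~\ref{prop:whittaker} provides $K_k$-invariant Whittaker functions $W$ of $\pi(\sigma)$ for $\psi\inv$, and $W'$ of $\pi(\tau)$ for $\psi$, whose restrictions to the maximal compact subgroups are $B^-_{r(\sigma)}$ and $B^+_{r(\tau)}$.
They transform on the right by $\psi\inv$ and $\psi$ under the integral unitriangular matrices.
The functional equation of \cite[Theorem~2.7]{JPSS} can be written
\[
\int W'(\iota(g))W(g)|\det g|^{s-\frac12}dg=\omega_{r(\sigma)}(-1)^n\gamma(s,\sigma\otimes\tau,\psi)\int W'\mat g001W(g)|\det g|^{s-\frac12}dg.
\]
The integrals are over $U_n(F)\backslash\GL_n(F)$, and the left one converges for $s\ll0$.

If $W'\mat g001\neq0$, then equivariance under $X_{n+1}(\Oh)$ forces the last row of $g$ to be congruent to $(0,\ldots,0,1)$ modulo $\pp^k$.
Repeating this argument with $X_n(\Oh),\ldots,X_2(\Oh)$ gives $g\in U_n(F)K_k$.
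So the right integral is the volume of $U_n(F)\backslash U_n(F)K_k$.

On the left, write $g\in U_n(F)\diag(t_1,\ldots,t_n)K$.
By \eqref{eq:support}, $W'(\iota(g))\neq0$ implies $1\leq|t_1|\leq\cdots\leq|t_n|$.
As $s\to-\infty$, only $U_n(F)K$ contributes, and (1) follows from \eqref{eq:limit}.

(2) Expanding the delta function of $G_{n+1}$ in irreducible characters gives
\[
\sum_\xi w(\xi)B^+_\xi(x)\overline{B^+_\xi(y)}=|U_{n+1}|\inv\sum_{\substack{u,u'\in U_{n+1}\\ x=uyu'}}\psi(uu').
\]
The equation $\iota(g)=u\,\iota(g')\,u'$ holds if and only if $u=\diag(1,u_1)$ and $u'=\diag(u_2,1)$ with $g=u_1g'u_2$.
Hence the sum in (2) is a non-zero multiple of $\sum_{g\in G_n}B^-_\rho(g)\overline{B^-_{\rho'}(g)}$.
Now apply Schur orthogonality.
\end{proof}

\section{Unramified base change}
\label{sec:basechange}

Let $E/F$ be unramified of degree $d$, with ring of integers $\OO$.
Let $\breve F$ be the completion of the maximal unramified extension of $F$, with ring of integers $\breve\Oh$ and Frobenius automorphism $\varphi$.
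Put $\breve K=\GL_n(\breve\Oh)$ and $\breve G=\GL_n(\breve\Oh/\p^k\breve\Oh)$.
By Lang's theorem, $a\mapsto a\inv\varphi^j(a)$ is surjective on both groups for every $j\geq1$.

Consider a commuting pair $(x,y)\in\breve G\varphi\times\breve G\varphi^d$ in $\breve G\rtimes\langle\varphi\rangle$.
It is $\breve G$-conjugate to a pair $(\delta\varphi,\varphi^d)$ with $\delta\in\GL_n(\OO_k)$, and also to a pair $(\varphi,g\inv\varphi^d)$ with $g\in G_n$.
This defines Shintani's bijection $\delta\mapsto g=\cN\delta$ from the $\varphi$-conjugacy classes of $\GL_n(\OO_k)$ to the conjugacy classes of $G_n$.
Explicitly, $\cN(a\inv\varphi(a))=\varphi^d(a)a\inv$.
The stabilizer of the pair is isomorphic both to the $\varphi$-centralizer of $\delta$ and to the centralizer of $g$.
Therefore $f\mapsto f\circ\cN$ preserves the normalized inner product of class functions.

\begin{prop}
\label{prop:shintani}
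Let $\chi_\sigma$ be the character of $V(\sigma)$.
Then $\chi_\sigma\circ\cN$ is a sum of matrix coefficients of $V(\sigma_E)$.
\end{prop}
\begin{proof}
Suppose first that $F$ has characteristic zero.
Let $f$ be a class function on $G_n$.
Regard $f$ and $f\circ\cN$ as functions on $\GL_n(F)$ and $\GL_n(E)$ supported on the standard maximal compact subgroups, which are given volume one.
We show that they have matching orbital integrals.

Let $(x,y)\in\GL_n(\breve F)\varphi\times\GL_n(\breve F)\varphi^d$ be a commuting pair.
If $x$ and $y$ lie in $\breve K\rtimes\langle\varphi\rangle$, let $\tilde f(x,y)$ be the value of $f$ on the class of $G_n$ attached to the reduction of $(x,y)$.
Otherwise put $\tilde f(x,y)=0$.
Suppose that $x^dy\inv$ is regular semisimple, let $T$ be the centralizer of the pair in $\GL_n(\breve F)$, and set
\[
J(x,y)=\sum_{c\in T\backslash\GL_n(\breve F)/\breve K}\frac{\tilde f(c\inv xc,c\inv yc)}{\vol(T\cap c\breve Kc\inv)}.
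\]
For the pair $(\delta\varphi,\varphi^d)$ with $\delta\in\GL_n(E)$, Lang's theorem shows that only $c\in\GL_n(E)\breve K$ contribute.
Thus $J$ is the twisted orbital integral of $f\circ\cN$ at $\delta$.
For the pair $(\varphi,g\inv\varphi^d)$ with $g\in\GL_n(F)$, only $c\in\GL_n(F)\breve K$ contribute, and $J$ is the orbital integral of $f$ at $g$.
In these two cases $x^dy\inv$ is the norm of $\delta$ and the element $g$, respectively.

If $J(x,y)\neq0$, then by Lang's theorem in $\breve K$ the pair is conjugate to pairs of both kinds.
The norm map is injective on $\varphi$-conjugacy classes \cite[Chapter~1, Lemma~1.1]{AC}.
It follows that the orbital integral of $f$ vanishes at $g$ if $g$ is not a norm, and that it equals the twisted orbital integral of $f\circ\cN$ at $\delta$ if $g$ is a norm of $\delta$.

The base change of the tempered representation $\pi(\sigma)$ is $\Pi=\pi(\sigma_E)$, for a suitable choice of unramified twists.
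By \cite[Chapter~1, Theorem~6.2]{AC} and the Weyl integration formula, there is an operator $I_\varphi$, intertwining $\Pi$ with $\Pi\circ\varphi$, such that the trace of $\Pi(f')I_\varphi$ equals that of $\pi(\sigma)(f)$ for matching functions $f'$ and $f$.
Taking $f'=f\circ\cN$ and letting $f$ vary, we obtain
\[
\tr(\delta I_\varphi\mid V(\sigma_E))=\chi_\sigma(\cN\delta)\qquad\text{for }\delta\in\GL_n(\OO_k).
\]

Now let $F$ have positive characteristic.
For any $l\geq k$ there is a field $F'$ of characteristic zero with $\Oh'_l\cong\Oh_l$.
This isomorphism extends to the unramified extensions $E$ and $E'$ of degree $d$.
Deligne \cite{De} deduces from it an isomorphism $W_F/I^l\cong W_{F'}/I'^l$, which restricts to the corresponding isomorphism for $E$ and $E'$.
For large $l$, Kazhdan's isomorphism \cite{Ka} identifies the Hecke algebras of level $k$ for $F$ and $F'$, and extends the given identification of their subalgebras $\C[G_n]$.
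For large $l$ the two isomorphisms are compatible with the Langlands correspondence \cite[Theorem~6.1]{ABPS}.
The same holds for $E$ and $E'$.
Thus $V(\sigma)$ and $V(\sigma_E)$ are identified with their counterparts for $F'$, and the assertion follows from the first case.
\end{proof}

\begin{cor}
\label{cor:linked}
If $V(\sigma)$ and $V(\sigma')$ have a common constituent, then so do $V(\sigma_E)$ and $V(\sigma'_E)$.
\end{cor}
\begin{proof}
We have $\langle\chi_\sigma\circ\cN,\chi_{\sigma'}\circ\cN\rangle=\langle\chi_\sigma,\chi_{\sigma'}\rangle>0$, whereas matrix coefficients of disjoint representations are orthogonal.
\end{proof}

For $b\in\overline{\mathbf F}_q$, choose $E$ whose residue field contains $b$, and a character $\theta$ of $E^\times$ with $\theta(1+\p^{k-1}x)=\psi_E(\p^{k-1}bx)$ for $x\in\OO$.
Regard $\theta$ as a character of $W_E$, and let $\eta_b$ be its restriction to $I^{k-1}$.
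By class field theory, $\eta_b$ depends only on $b$, and $b\mapsto\eta_b$ is injective.
The group $W_F$ permutes the $\eta_b$ through its action on $\overline{\mathbf F}_q$.
The restriction of any $\sigma\in\Phi_n$ to $I^{k-1}$ is a sum of characters, since the graded quotients of the ramification filtration are abelian.

\begin{lemma}
\label{lem:roots}
Let $\rho$ occur in $V(\sigma)$.
For every root $b$ of $f_\rho$, the character $\eta_b$ occurs in $\sigma$.
If $f_\rho$ is squarefree, then $\sigma$ is a sum of representations induced from characters of unramified extensions, each of which restricts on $I^{k-1}$ to one of these $\eta_b$.
\end{lemma}
\begin{proof}
Choose $E$ and $\theta$ as above, and let $\beta\in\Omega(\rho)$.
On the subgroup $A$ of $\GL_n(\OO_k)$, the map $\cN$ is given by the trace from $E$ to $F$.
By Proposition~\ref{prop:shintani}, the character of this subgroup defined by $\beta$ occurs in $V(\sigma_E)$.
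Hence the character defined by the singular matrix $\beta-b$ occurs in $V(\sigma_E\otimes\theta\inv)$.
Proposition~\ref{prop:gauss} gives $\eps(\sigma_E\otimes\theta\inv)=0$, which means that $\eta_b$ occurs in $\sigma$.

If there are $n$ distinct roots, the eigenspaces of the $\eta_b$ are lines whose sum is $\sigma$.
They are permuted by $W_F$, and their stabilizers are Weil groups of unramified extensions.
\end{proof}

\section{The correspondence}
\label{sec:correspondence}

The following is a detailed version of Theorem~A.

\begin{theorem}
\label{thm:criterion}
For $\sigma,\sigma'\in\Phi_n$ the following conditions are equivalent.
\begin{enumerate}
\item $V(\sigma)$ and $V(\sigma')$ have a common constituent.
\item There is a finite set $S$ of characters of $I^{k-1}$ such that $\eps(\sigma_E\otimes\theta)=\eps(\sigma'_E\otimes\theta)$ for all finite unramified $E/F$, and all characters $\theta$ of $W_E$ of depth at most $k-1$ whose restriction to $I^{k-1}$ is not in $S$.
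\item $\sigma\equiv\sigma'$.
\item $r(\sigma)\cong r(\sigma')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1).
By Corollary~\ref{cor:linked}, $V(\sigma_E\otimes\theta)$ and $V(\sigma'_E\otimes\theta)$ have a common constituent.
So Proposition~\ref{prop:gauss} gives (2), with $S$ empty.
By Proposition~\ref{prop:RS}, (3) implies (4), because every regular representation of $G_{n+1}$ is of the form $r(\tau)$.
Clearly (4) implies (1).

It remains to deduce (3) from (2).
Enlarge $S$ so that it contains the inverses of the characters of $I^{k-1}$ which occur in $\sigma$.
The root numbers in (2) then have absolute value one.

\emph{Step 1. If $q>2|S|+2$, then $\eps(\sigma\otimes\tau)=\eps(\sigma'\otimes\tau)$ for all $\tau\in\Phi_{n+1}$.}
Call a regular representation $\xi$ of $G_{n+1}$ \emph{good} if $f_\xi$ is squarefree and $\eta_b\notin S$ for all its roots $b$.
A random monic polynomial of degree $n+1$ fails to be squarefree with probability $1/q$, and vanishes at a given $b$ with probability at most $1/q$.
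By Lemma~\ref{lem:uniform}, the representations which are not good have total measure at most $(|S|+1)/q<\frac12$.

By Proposition~\ref{prop:RS}(1), the number
\[
z(\xi)=\gamma(r(\sigma),\xi)\,\overline{\gamma(r(\sigma'),\xi)}
\]
equals $\eps(\sigma\otimes\tau)\overline{\eps(\sigma'\otimes\tau)}$ for any $\tau$ with $r(\tau)=\xi$.
Thus $|z(\xi)|\leq1$ for all $\xi$.
If $\xi$ is good, then $z(\xi)=1$ by Lemma~\ref{lem:roots}, \eqref{eq:inductive} and (2).
Hence $\sum_\xi w(\xi)z(\xi)\neq0$.
Proposition~\ref{prop:RS}(2) gives $r(\sigma)\cong r(\sigma')$, and Proposition~\ref{prop:RS}(1) gives the claim.

\emph{Step 2. If $\tau\in\Phi_m$ and $q>m+2|S|+4$, then $\eps(\sigma\otimes\tau)=\eps(\sigma'\otimes\tau)$.}
The characters in $\Phi_1$ have $q$ distinct restrictions to $I^{k-1}$.
So there is $\theta\in\Phi_1$ whose restriction is not in $S$ and for which $\eps(\theta\otimes\tau)\neq0$.
If $m\leq n$, apply Step~1 with $\tau\oplus\theta^{\oplus(n+1-m)}$ in place of $\tau$, and cancel the non-zero factor $\eps(\sigma\otimes\theta)=\eps(\sigma'\otimes\theta)$.
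If $m>n$, add $m-n-1$ copies of $\theta$ to both $\sigma$ and $\sigma'$.
Condition (2) still holds, and at most one character has to be added to $S$.
Apply Step~1, and cancel the factor $\eps(\theta\otimes\tau)$.

\emph{Step 3. The general case.}
Let $E/F$ be unramified of degree $d$.
Condition (2) holds for $\sigma_E$ and $\sigma'_E$, with the same set $S$.
For large $d$, Step~2 therefore gives $\eps(\sigma_E\otimes\tau_E)=\eps(\sigma'_E\otimes\tau_E)$.
The representation induced from $\tau_E$ is a sum of $d$ unramified twists of $\tau$.
By \eqref{eq:inductive} we get $\eps(\sigma\otimes\tau)^d=\eps(\sigma'\otimes\tau)^d$.
Two consecutive values of $d$ yield (3).
\end{proof}

\begin{proof}[Proof of Theorem~A]
Define $\cL(\rho)$ to be the class of any $\sigma$ such that $\rho$ occurs in $V(\sigma)$.
This is well defined by Theorem~\ref{thm:criterion}.
It has the required property because $\pi^{K_k}$ embeds in $V(\sigma_\pi)$, and it is unique because every $\rho$ occurs in some $\pi$.
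By the equivalence of (3) and (4), the map $\sigma\mapsto r(\sigma)$ induces an inverse to the restriction of $\cL$ to the regular representations.
The remaining assertions are Proposition~\ref{prop:gauss} and Lemma~\ref{lem:uniform}.
\end{proof}

The relation $\equiv$ is compatible with direct sums, by its definition.
Since $V(\sigma\oplus\sigma')=V(\sigma)\times V(\sigma')$, we also obtain Theorem~C(1).

\begin{cor}
\label{cor:cancel}
If $\sigma_0\oplus\sigma\equiv\sigma_0\oplus\sigma'$, then $\sigma\equiv\sigma'$.
\end{cor}
\begin{proof}
Condition (2) holds for $\sigma$ and $\sigma'$, with $S$ the set of inverses of the characters of $I^{k-1}$ which occur in $\sigma_0$.
\end{proof}

\begin{remark*}
The relation $\equiv$ is also compatible with tensor products and, by \eqref{eq:inductive}, with unramified induction and restriction.
Theorem~A thus defines Rankin--Selberg products, automorphic induction and base change for regular representations.
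\end{remark*}

\section{The monodromy operator}
\label{sec:monodromy}

\subsection{Construction of $\cM$}
Fix $1\leq h\leq n$, put $a=n-h$, and regard $U_h$ as a subgroup of the lower right block.
For $1\leq j\leq h$, let $C_j$ be the subgroup of $U_{a,h}$ supported in column $a+j$, and $R_j$ the subgroup of $\bar U_{a,h}$ supported in row $a+j$.
Thus $Y_h=C_2\cdots C_hU_h$.
Call a representation of $G_n$ \emph{$h$-flat} if
\begin{itemize}
\item $C_1$ fixes every vector which is fixed by $C_2\cdots C_h$ and on which $U_h$ acts by $\psi$, and
\item $R_h$ fixes every vector which is fixed by $R_1\cdots R_{h-1}$ and on which $U_h$ acts by $\psi$.
\end{itemize}

We use the following results of Zelevinsky \cite[Theorems~7.10 and~8.1, Proposition~8.6]{Ze}.
The highest derivative of $Z(\Sigma)$ has order $\dim\ker N$.
It is isomorphic to $Z(\Sigma^-)$, where $\Sigma^-$ is the image of $N$, up to unramified twists of its indecomposable summands.
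The contragredient of $Z(\Sigma)$ is $Z(\Sigma^\vee)$.
If $\Sigma_1$ and $\Sigma_2$ are disjoint on inertia, then $Z(\Sigma_1\oplus\Sigma_2)$ is parabolically induced from $Z(\Sigma_1)\otimes Z(\Sigma_2)$.

\begin{prop}
\label{prop:derivative}
Let $V=Z(\Sigma)^{K_k}$ and $h=\dim\ker N$.
Then $V$ is $h$-flat, $V^{[h]}\cong Z(\Sigma^-)^{K_k}$, and $V^{[h+1]}=0$ if $h<n$.
\end{prop}
\begin{proof}
Put $\pi=Z(\Sigma)$, and suppose that $h<n$; the case $h=n$ is Proposition~\ref{prop:whittaker}.
Since $h$ is the order of the highest derivative, the theory of \cite[Section~3]{BZ} shows that $\pi_{Y_{h+1}(F),\psi}=0$.
It also shows that $C_1(F)$ acts trivially on $\pi_{Y_h(F),\psi}$, and that this space is $Z(\Sigma^-)$ up to an unramified twist.
By Lemma~\ref{lem:injective}, $V^{[h+1]}=0$, the first condition of flatness holds, and $V^{[h]}$ embeds in $Z(\Sigma^-)^{K_k}$.

The map $g\mapsto{}^tg\inv$, followed by reversal of the last $h$ coordinates, exchanges $C_j$ with $R_{h+1-j}$ and inverts $\psi$ on $U_h$.
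By the theorem of Gelfand and Kazhdan it takes $\pi$ to $Z(\Sigma^\vee)$.
So the second condition of flatness follows from the first, applied to $\Sigma^\vee$ and $\psi\inv$.

For surjectivity, take the Jacquet module of $\pi$ for $\GL_a(F)\times\GL_h(F)$, and let $X$ be its subspace of vectors fixed by $K_k\cap\GL_a(F)$.
This is a representation of $\GL_h(F)$ of finite length, whose irreducible subquotients have parameters in $\Phi_h$.
By Jacquet's lemma, $V$ maps onto $X^{K_k}$.
By exactness, Proposition~\ref{prop:whittaker} holds for $X$, so $X^{K_k}$ maps onto $X_{U_h(F),\psi}=Z(\Sigma^-)^{K_k}$.
Averaging over $Y_h$ against $\psi\inv$ does not change the image of a vector of $V$.
\end{proof}

Lemma~\ref{lem:count} now shows that a constituent $\rho$ of $V$ has type $\mu(\Sigma)$ if and only if $\rho^{[h]}$ has a constituent of type $\mu(\Sigma^-)$.
In that case all the constituents of $\rho^{[h]}$ have this type.
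By induction on $n$, there is exactly one such $\rho$, counted with multiplicity.
This is $\cM(\Sigma)$, and
\begin{equation}
\label{eq:recursion}
\cM(\Sigma)^{[h]}\cong\cM(\Sigma^-).
\end{equation}
By Theorem~A, $\sigma\in\cL(\cM(\Sigma))$.
If $\cM(\Sigma)\cong\cM(\Sigma')$, then $\mu(\Sigma)=\mu(\Sigma')$ and $\sigma\equiv\sigma'$, and \eqref{eq:recursion} gives $\Sigma\equiv\Sigma'$ by induction.
The converse requires two lemmas.

\subsection{Reduction to the primary case}
Let $S$ be a $W_F$-stable set of characters of $I^{k-1}$.
Write $\sigma_S$ for the summand of $\sigma$ on which $I^{k-1}$ acts through $S$.

\begin{lemma}
\label{lem:primary}
If $\sigma\equiv\sigma'$, then $\sigma_S$ and $\sigma'_S$ have the same dimension, and $\sigma_S\equiv\sigma'_S$.
\end{lemma}
\begin{proof}
Decomposing $\sigma$ and $\sigma'$ according to $S$ and its complement, we find that $r(\sigma)$ occurs in $\rho_1\times\rho_2$ and in $\rho_1'\times\rho_2'$, where $\rho_1$ occurs in $V(\sigma_S)$ and $\rho_1'$ in $V(\sigma'_S)$.
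By Lemma~\ref{lem:roots}, the roots $b$ of $f_{\rho_1}f_{\rho'_1}$ have $\eta_b\in S$, and those of $f_{\rho_2}f_{\rho'_2}$ do not.
Hence $f_{\rho_i}=f_{\rho'_i}$, and these two polynomials $f_1,f_2$ are coprime.
By Theorem~\ref{thm:criterion} it suffices to show that $\rho_1\cong\rho_1'$.
This is part of the primary decomposition of \cite{Hi1,CMO}; we give the short argument, which is similar to the proof of \cite[Proposition~4.4]{AOPS}.

Let $P$ be the common parabolic subgroup.
By Mackey's theorem, some $g\in G_n$ intertwines the representations $\rho_1\otimes\rho_2$ and $\rho'_1\otimes\rho'_2$ of $P$, and it is enough to prove that $g\in P$.
Restriction to $A\cap P\cap gPg\inv$ produces $\beta\in M_n(\Fq)$ which preserves the subspaces of $\Fq^n$ defining both $P$ and $gPg\inv$, and has characteristic polynomial $f_1$ on each.
Both subspaces equal $\ker f_1(\beta)$, so $g$ lies in $P$ modulo $\pp$.

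If $g\notin P$, we may therefore assume that $g=\mat{1}{0}{\p^jc}{1}$, with $1\leq j<k$ and $c\not\equiv0$ modulo $\pp$.
For any matrix $u$, the element $y=\mat{1}{\p^{k-1-j}u}{0}{1}$ acts trivially in both representations.
Its conjugate $g\inv yg$ lies in $P$, with diagonal blocks $1+\p^{k-1}uc$ and $1-\p^{k-1}cu$.
So there are $\beta_i$ with characteristic polynomials $f_i$ such that $\tr(\beta_1uc)=\tr(\beta_2cu)$ for all $u$.
Then $c\beta_1=\beta_2c$ over $\Fq$.
As $f_1$ and $f_2$ are coprime, $c\equiv0$, a contradiction.
\end{proof}

\subsection{Uniqueness of flat constituents}
The next proof uses the operator $e_Ue_{\bar U}$ of \cite{CMO}, and the exchange of roots \cite[Chapter~7]{GRS}.

\begin{lemma}
\label{lem:unique}
Let $n=a+h$ with $a,h\geq1$.
Let $\rho_0\in\Irr(G_a)$, and let $\rho_1\in\Irr(G_h)$ be regular, with $f_{\rho_1}$ a power of an irreducible polynomial.
Then $\rho_0\times\rho_1$ has at most one $h$-flat constituent, up to isomorphism.
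\end{lemma}
\begin{proof}
Write $U=U_{a,h}$ and $\bar U=\bar U_{a,h}$.
Let $e\in\C[G_a\times G_h]$ be the self-adjoint primitive idempotent attached to a vector $v_0\otimes v_1$ of $\rho_0\otimes\rho_1$, where $U_h$ acts on $v_1$ by $\psi$.
For $\rho\in\Irr(G_n)$, let $t(\rho)$ be the trace of $e_Ue_{\bar U}e$ on $\rho$.
It is the trace of a product of the two orthogonal projections $e_Ue$ and $e_{\bar U}e$, so $t(\rho)\geq0$.
Computing the trace on the regular representation and using \eqref{eq:dimension}, we get
\begin{equation}
\label{eq:mass}
\sum_\rho t(\rho)\dim\rho=\frac{|G_n|\dim\rho_0\dim\rho_1}{|U|^2|G_a||G_h|}=\frac{D}{\kappa_h(\rho_1)},\qquad\text{where } D=q^{k\binom h2}\frac{[n]}{[a]}\dim\rho_0.
\end{equation}

Let $\rho$ be an $h$-flat constituent of $\rho_0\times\rho_1$, and $v$ a unit vector in the image of $e_Ue$ on $\rho$.
Put $v^{(0)}=v$ and $v^{(j)}=e_{R_j}v^{(j-1)}$ for $1\leq j\leq h$.
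For $1\leq j<h$, the commutator of $R_j$ with $C_i$, where $i>j$, lies in the root subgroup $(a+j,a+i)$ of $U_h$.
The character $\psi$ is trivial on this subgroup unless $i=j+1$.
Also $[R_j,U_h]\subset R_1\cdots R_{j-1}$.
By induction, for $j<h$ the vector $v^{(j)}$ is fixed by $R_1,\ldots,R_j$ and $C_{j+2},\ldots,C_h$, and $U_h$ acts on it by $\psi$.
Moreover, the $q^{ka}$ translates of $v^{(j-1)}$ under $R_j$ are eigenvectors for distinct characters of $C_{j+1}$.
They are orthogonal, so $\|v^{(j)}\|^2=q^{-ka}\|v^{(j-1)}\|^2$ for $1\leq j<h$.
By flatness $v^{(h)}=v^{(h-1)}$.
Consequently
\[
t(\rho)\geq\|e_{\bar U}v\|^2=q^{-ka(h-1)}.
\]
Now $\rho^{[h]}$ contains $\rho_0$, and $\kappa_h(\rho)<1$.
Lemma~\ref{lem:count} gives $\dim\rho>q^{ka(h-1)}D$, so that $t(\rho)\dim\rho>D$.

If $f_{\rho_1}$ is a power of an irreducible polynomial of degree $m$, then $\kappa_h(\rho_1)=1-q^{-m}\geq\frac12$.
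So the sum \eqref{eq:mass} is at most $2D$, and it cannot contain two terms larger than $D$.
\end{proof}

\begin{proof}[End of the proof of Theorem~B]
Let $\Sigma\equiv\Sigma'$.
We prove that $\cM(\Sigma)\cong\cM(\Sigma')$ by induction on $n$.

Suppose first that the characters of $I^{k-1}$ in $\sigma$ form more than one $W_F$-orbit.
Choose one orbit $S$, and write $\Sigma=\Sigma_1\oplus\Sigma_2$ and $\Sigma'=\Sigma'_1\oplus\Sigma'_2$ according to $S$ and its complement.
By Lemma~\ref{lem:primary}, $\Sigma_i\equiv\Sigma'_i$.
By Lemma~\ref{lem:roots}, the polynomials of $\cM(\Sigma_1)$ and $\cM(\Sigma_2)$ are coprime.
Hence every constituent of the subrepresentation $\cM(\Sigma_1)\times\cM(\Sigma_2)$ of $Z(\Sigma)^{K_k}$ has type $\mu(\Sigma_1)+\mu(\Sigma_2)=\mu(\Sigma)$, where partitions are added part by part.
It follows that $\cM(\Sigma)\cong\cM(\Sigma_1)\times\cM(\Sigma_2)$.
The same holds for $\Sigma'$, and we conclude by induction.

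Suppose now that there is only one orbit.
Put $h=\dim\ker N=\dim\ker N'$.
If $h=n$, the assertion is Theorem~\ref{thm:criterion}.
Otherwise let $\rho_0=\cM(\Sigma^-)$, which is isomorphic to $\cM(\Sigma'^-)$ by induction.
By \eqref{eq:recursion} and flatness, the $U_{a,h}$-invariants of $\cM(\Sigma)$ contain $\rho_0\otimes\rho_1$ for some regular $\rho_1$.
Thus $\cM(\Sigma)$ occurs in $\rho_0\times\rho_1$.
In the same way, $\cM(\Sigma')$ occurs in $\rho_0\times\rho_1'$ with $\rho'_1$ regular.
Theorem~C(1) and Corollary~\ref{cor:cancel} give $\cL(\rho_1)=\cL(\rho'_1)$, so $\rho_1\cong\rho'_1$ by Theorem~A.
By Lemma~\ref{lem:roots}, the roots of $f_{\rho_1}$ are conjugate over $\Fq$.
Since $\cM(\Sigma)$ and $\cM(\Sigma')$ are both $h$-flat, Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\section{The fibres of the correspondence}
\label{sec:fibres}

\subsection{The centre of the Hecke algebra}
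We use the fact that a non-zero locally constant function of compact support on $\GL_n(F)$ acts non-trivially on some irreducible representation.

\begin{proof}[Proof of Theorem~D]
Let $z\in\C[G_n]$ be the central idempotent attached to a fibre of $\cL$.
By Theorem~A it acts on each $\pi^{K_k}$, with $\pi$ irreducible, as $0$ or $1$.
So its commutators with elements of $\cH$ act as zero on all irreducible representations, and $z$ is central in $\cH$.

Conversely, let $z\in\C[G_n]$ be central in $\cH$.
It acts by a scalar on each simple module $V(\sigma)$, so it acts by the same scalar on $r(\sigma)$ and on the other constituents of $V(\sigma)$.
Hence its eigenvalues are constant on the fibres of $\cL$.
\end{proof}

\subsection{Induction functors}
Let $t\in\GL_n(F)$ and $H=K\cap tKt\inv$.
Let $Q$ be a normal subgroup of $H$ containing both $K_k$ and $tK_kt\inv$.
A representation $\xi$ of $H/Q$ gives two representations of $G_n$.
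The first is $\Ind_H^K\xi$, and the second is obtained from $\Ind_H^{tKt\inv}\xi$ by conjugation by $t\inv$.

\begin{lemma}
\label{lem:support}
If $\xi$ is irreducible, the constituents of these two representations lie in one fibre of $\cL$.
\end{lemma}
\begin{proof}
Let $z$ be the idempotent of a fibre.
On an irreducible representation $\pi$, the elements $ze_Q$ and $tzt\inv e_Q$ both act as $e_Q$ if $\sigma_\pi$ lies in the corresponding class, and both act as zero otherwise.
So they are equal.
The first is supported on $K$ and the second on $tKt\inv$, hence they are supported on $H$.
They define a central element of $\C[H/Q]$, which acts on $\xi$ by a scalar.
By Frobenius reciprocity, $z$ acts by this scalar on every constituent of either representation.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Part (1) was proved in Section~\ref{sec:correspondence}.
For (2), choose $t$ so that $\p^k\Oh^n\subset t\Oh^n\subset\Oh^n$ and $t\Oh^n/\p^k\Oh^n$ has type $\lambda$.
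This module is a submodule of $\Oh^n/\p^k\Oh^n$ and a quotient of $t\Oh^n/\p^kt\Oh^n$.
Let $Q$ be the kernel of the action of $H$ on it.
Then $H/Q=G_\lambda$, and the two representations of Lemma~\ref{lem:support} are the infinitesimally induced ones.

For (3), take $t=\diag(1_a,\p1_b)$ and $Q=K_k\cdot tK_kt\inv$.
Then $H/Q=H_{a,b}$, and the two representations are $i^\pm(\xi)$.
By Lemma~\ref{lem:support}, each part of the partition in (3) is contained in a fibre.

Conversely, let $z\in\C[G_n]$ be the central idempotent of one part.
Let $z_H\in\C[H/Q]$ be the sum of the central idempotents of those $\xi$ for which the constituents of $i^\pm(\xi)$ lie in this part.
Decomposing the representations induced from the regular representation of $H/Q$ gives
\[
ze_Q=z_H=e_Q\,tzt\inv.
\]
That is, $zte_{K_k}=e_{K_k}tz$, so $z$ commutes with $e_{K_k}te_{K_k}$.
By the Cartan decomposition and the Iwahori decomposition of $K_k$, these elements for $a+b=n$ generate $\cH$, together with $\C[G_n]$ and the central elements $\p^{\pm1}e_{K_k}$.
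Thus $z$ is central in $\cH$, and by Theorem~D the given part is a union of fibres.
\end{proof}

\subsection{Cuspidal representations}

\begin{proof}[Proof of Theorem~E]
If the regular representation $\rho$ occurs in $\rho_1\times\rho_2$, then $\cL(\rho)$ has a reducible member by Theorem~C(1).
If $\sigma_1\oplus\sigma_2\in\cL(\rho)$, then $\rho=r(\sigma_1\oplus\sigma_2)$ occurs in $V(\sigma_1)\times V(\sigma_2)$.
Both conditions are invariant under twisting.

Next, $\rho$ occurs in a representation infinitesimally induced from some $G_\lambda$ with $\lambda<k^n$ if and only if $\eps(\rho,\psi)=0$.
Indeed, if it occurs, it has a non-zero vector fixed by all $1+\p^{k-1}x$ with $x$ vanishing on some hyperplane of $\Fq^n$.
Then $\Omega(\rho)$ is singular, and Proposition~\ref{prop:gauss} applies.
If it does not occur, the functional equation of \cite[Theorem~E]{AOPS} holds for $\rho$, and this forces $\eps(\rho,\psi)\neq0$.

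For an irreducible $\sigma\in\cL(\rho)$, Theorem~A shows that $\eps(\rho,\psi)=0$ exactly when $\sigma$ has depth less than $k-1$.
It remains to apply this to the twists of $\rho$, noting that a twist of $\sigma$ by a character of depth greater than $k-1$ has depth greater than $k-1$.
\end{proof}

\begin{thebibliography}{AOPS}

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton University Press, 1989.

\bibitem[ABPS]{ABPS} A.-M.~Aubert, P.~Baum, R.~Plymen and M.~Solleveld, \emph{The local Langlands correspondence for inner forms of $\mathrm{SL}_n$}, Res. Math. Sci. 3 (2016), Paper No.~32.

\bibitem[AOPS]{AOPS} A.-M.~Aubert, U.~Onn, A.~Prasad and A.~Stasinski, \emph{On cuspidal representations of general linear groups over discrete valuation rings}, Israel J. Math. 175 (2010), 391--420; arXiv:0706.0058.

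\bibitem[BZ]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem[BKV]{BKV} R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016), 2271--2311.

\bibitem[BC]{BC} S.~Bhattacharya and T.-H.~Chen, \emph{A description of the integral depth-$r$ Bernstein center}, preprint, 2024.

\bibitem[BF]{BF} C.~J.~Bushnell and A.~Fr\"ohlich, \emph{Non-abelian congruence Gauss sums and $p$-adic simple algebras}, Proc. London Math. Soc. 50 (1985), 207--264.

\bibitem[Ch]{Ch} Z.~Chen, \emph{Jordan induction for $\GL_n(\mathcal O)$}, arXiv:2609.35393.

\bibitem[CMO]{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{An inductive approach to representations of general linear groups over compact discrete valuation rings}, Adv. Math. (2024); arXiv:2005.05553.

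\bibitem[De]{De} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.

\bibitem[HT]{HT} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, Princeton University Press, 2001.

\bibitem[He]{He} G.~Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000), 439--455.

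\bibitem[Hi1]{Hi1} G.~Hill, \emph{A Jordan decomposition of representations for $\GL_n(\mathcal O)$}, Comm. Algebra 21 (1993), 3529--3543.

\bibitem[Hi2]{Hi2} G.~Hill, \emph{Regular elements and regular characters of $\GL_n(\mathcal O)$}, J. Algebra 174 (1995), 610--635.

\bibitem[JPSS]{JPSS} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~A.~Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[Ka]{Ka} D.~Kazhdan, \emph{Representations of groups over close local fields}, J. Analyse Math. 47 (1986), 175--179.

\bibitem[Ko]{Ko} R.~E.~Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. 60 (1986), 237--250.

\bibitem[LRS]{LRS} G.~Laumon, M.~Rapoport and U.~Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. 113 (1993), 217--338.

\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Zeta functions attached to finite general linear groups}, Math. Ann. 249 (1980), 1--15.

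\bibitem[MW]{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987), 427--452.

\bibitem[Pa]{Pa} V.~Pa\v sk\=unas, \emph{Unicity of types for supercuspidal representations of $\GL_N$}, Proc. London Math. Soc. 91 (2005), 623--654.

\bibitem[PS]{PS} S.~P.~Patel and P.~Singla, \emph{A multiplicity one theorem for groups of type $A_n$ over discrete valuation rings}, Proc. Amer. Math. Soc. 150 (2022), 2309--2322.

\bibitem[Ra]{Ra} S.~Raskin, \emph{$\mathcal W$-algebras and Whittaker categories}, Selecta Math. 27 (2021), Paper No.~46.

\bibitem[Ro]{Ro} F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in: Non-commutative harmonic analysis, Lecture Notes in Math. 466, Springer, 1975, 151--171.

\bibitem[Sh]{Sh} T.~Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan 28 (1976), 396--414.

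\bibitem[SZ]{SZ} A.~J.~Silberger and E.-W.~Zink, \emph{Explicit Shintani base change and the Macdonald correspondence for characters of $\GL_n(k)$}, J. Algebra 319 (2008), 4147--4176.

\bibitem[SS]{SS} A.~Stasinski and S.~Stevens, \emph{The regular representations of $\GL_N$ over finite local principal ideal rings}, Bull. London Math. Soc. 49 (2017), 1066--1084.

\bibitem[YZ]{YZ} R.~Ye and E.~Zelingher, \emph{Epsilon factors of representations of finite general linear groups}, J. Number Theory 221 (2021), 122--142.

\bibitem[Ze]{Ze} A.~V.~Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
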